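\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fei}{\varphi}

\begin{document}
\title[Uniqueness of the Normal Shock]{Uniqueness of the Normal Shock in a Duct among Entropy Solutions of Steady Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{uniqueness, transonic shock, entropy solution, minimum principle, potential flow, Euler system, duct}

\begin{abstract}
A uniform supersonic stream enters a straight duct and leaves it at a uniform subsonic speed, without backflow. We prove that, in any dimension, every Lipschitz solution of the steady potential flow equation with these data that satisfies a one-sided entropy condition is a flat normal shock. Nothing is assumed about the number, shape or smoothness of the shock-fronts, or about where the flow is subsonic. In a semi-infinite duct, no condition at infinity is needed beyond a bounded velocity. We show by an example that uniqueness fails if backflow is allowed. For the three-dimensional full Euler system, we prove global uniqueness among single-front solutions in two cases: axial outflow from a duct of arbitrary cross-section, and axisymmetric flow with uniform exit pressure.
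\end{abstract}
\maketitle

\section{Introduction and Main Results}

A uniform supersonic stream in a straight duct can be made subsonic by a flat normal shock placed at any cross-section. Most of the work on transonic shocks in ducts and nozzles concerns small perturbations of such special solutions; see \cite{ChF,SC,CY,FG,FGX,WY} and the references therein. The first uniqueness theorem without smallness is due to G.-Q. Chen and Yuan \cite{CYu}, for potential flow. It was carried over to divergent nozzles in \cite{LY}, to surfaces of revolution in \cite{HLY}, and to the two-dimensional Euler system in \cite{FLY}. These results on ducts and nozzles all assume that the solution consists of two smooth pieces, separated by a single front which is a graph over the cross-section. Shock trains, reflected shocks and Mach stems are thus excluded by hypothesis. The main purpose of this paper is to remove this hypothesis for potential flow in a straight duct.

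Let $n\ge2$, let $\Omega\subset\R^{n-1}$ be a bounded connected open set with $C^1$ boundary, and write $x=(x_1,y)$. The entry of the duct is at $x_1=-1$ and its exit is at $x_1=L\in(-1,\infty]$. It is convenient to continue the incoming stream to the left, so we put $D=(-\infty,L)\times\Omega$. The velocity $u=\nabla\fei$ satisfies
\begin{equation}\label{pf}
\nabla\cdot F(\nabla\fei)=0,\qquad F(u)=\rho(|u|^2)\,u,
\end{equation}
where, for a fixed Bernoulli constant $b_0$,
$$
\rho(q^2)=\Big(1+(\gamma-1)\big(b_0-\tfrac12q^2\big)\Big)^{\frac1{\gamma-1}}\quad(\gamma>1),
\qquad \rho(q^2)=e^{b_0-q^2/2}\quad(\gamma=1).
$$
The pressure is $p=\rho^\gamma/\gamma$ and the sound speed is $c=\rho^{(\gamma-1)/2}$. Let $\bar q\le\infty$ be the speed at which $\rho$ vanishes, and put $g(q)=\rho(q^2)q$. Then
\begin{equation}\label{basic}
\nabla_up=-F,\qquad DF=\rho\Big(I-\frac{u\otimes u}{c^2}\Big),\qquad g'=\rho\Big(1-\frac{q^2}{c^2}\Big).
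\end{equation}
So $g$ increases up to the critical speed $c_*$ and then decreases to $0$. Fix $u^-\in(c_*,\bar q)$, put $m=g(u^-)$, and let $u^+\in(0,c_*)$ be the other root of $g=m$. The normal shock solutions are
$$
\fei_t(x)=\min\{u^-x_1,\ u^-t+u^+(x_1-t)\},\qquad -1\le t<L.
$$
We also write $\fei_L=u^-x_1$ for the flow without a shock.

\begin{definition}
A Lipschitz function $\fei$ on $\overline D$ is a \emph{weak solution} if $\fei=u^-x_1$ for $x_1\le-1$, the density has a positive lower bound on each bounded set, and
\begin{equation}\label{weak}
\int_DF(\nabla\fei)\cdot\nabla\zeta\,dx=0
\end{equation}
for every Lipschitz $\zeta$ with compact support in $\{x\in\R^n:x_1<L\}$. If $L<\infty$, we call $V\in L^\infty(\Omega;\R^n)$ the \emph{exit velocity} of $\fei$ if
$$
\lim_{h\downarrow0}\frac1h\int_{L-h}^L\int_\Omega|\nabla\fei(x_1,y)-V(y)|\,dy\,dx_1=0 .
$$
\end{definition}

Identity \eqref{weak} contains the Rankine--Hugoniot condition and the slip condition on the wall. It also gives
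\begin{equation}\label{mass}
\int_\Omega\rho u_1(s,y)\,dy=m|\Omega|\qquad\text{for a.e. }s<L.
\end{equation}

\begin{definition}\label{ent}
A point $x^0\in\overline D$ is \emph{regular} for $\fei$ if it has a neighborhood $N$ such that $\nabla\fei\in BV(N\cap D)$ and
\begin{equation}\label{sc}
\fei(z)\le\fei(x)+\nabla\fei(x)\cdot(z-x)+|z-x|\,\omega(|z-x|)
\end{equation}
for a.e. $x\in N\cap D$ and all $z\in N\cap\overline D$, with $\omega$ nondecreasing and $\omega(0+)=0$. A weak solution is an \emph{entropy solution} if every point $x^0$ that is not regular satisfies
\begin{itemize}
\item[(a)] $\displaystyle\liminf_{\overline D\ni x\to x^0}\frac{\fei(x)-\fei(x^0)}{|x-x^0|}\le-c_*$;
\item[(b)] $\fei\not\equiv u^-x_1$ in $D\cap\{x_1<x_1^0\}$.
\end{itemize}
\end{definition}

\begin{remark}
Inequality \eqref{sc} is semiconcavity. It forbids expansion shocks. Every point is regular if
\begin{equation}\label{oleinik}
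D^2\fei\le KI\quad\text{in the sense of distributions, for some }K\ge0.
\end{equation}
Indeed, \eqref{sc} then holds with $\omega(r)=Kr/2$ when the segment $[x,z]$ lies in $D$. Near the wall this can be arranged by moving $z$ inward by $o(|z-x|)$. Moreover, $KI-D^2\fei$ is a nonnegative matrix-valued measure, and its trace has finite mass on bounded sets because $\nabla\fei$ is bounded.

Condition \eqref{oleinik} holds for every piecewise $C^2$ solution with bounded second derivatives and compressive shocks, however the shocks are arranged. In particular it covers the solutions treated in \cite{CYu}. One-sided bounds on second derivatives have long served as entropy conditions for \eqref{pf}; see \cite{FN}.

The exceptional points are allowed in order to include centered rarefaction waves. Condition (a) holds when a sonic or supersonic stream runs into $x^0$, as at the vertex of a Prandtl--Meyer fan. Condition (b) says that such a point does not appear spontaneously in the undisturbed stream. Nothing else is required at these points.
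\end{remark}

\begin{theorem}\label{thm1}
Let $L<\infty$, and let $\fei$ be an entropy solution with exit velocity $V$.
\begin{itemize}
\item[(i)] If the essential range of $V$ contains no vector $be_1$ with $b<u^+$, then $\fei=\fei_t$ for some $t\in[-1,L]$.
\item[(ii)] Suppose that the exit pressure is uniform, that is, $|V|=c_1$ a.e. for a constant $c_1$. Then $u^+\le c_1\le u^-$. If $c_1=u^+$, or if $-c_1e_1$ is not in the essential range of $V$, then $\fei=\fei_t$ for some $t\in[-1,L]$, and so $c_1\in\{u^+,u^-\}$.
\end{itemize}
\end{theorem}

Part (ii) applies when $V_1\ge0$, which is the outflow hypothesis of \cite{CYu}. It therefore contains the main theorem of that paper. Part (i) also covers non-uniform data. If $V_1\ge0$ and the exit pressure nowhere exceeds the pressure behind the normal shock, then the flow is one of the $\fei_t$.

\begin{theorem}\label{thm2}
If $L=\infty$, then every entropy solution is $\fei_t$ for some $t\in[-1,\infty]$.
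\end{theorem}

The corresponding results in \cite{CYu} require a single front, and either bounded second derivatives or uniformly subsonic flow far downstream. Next we show that the remaining hypothesis in Theorem \ref{thm1}(ii) cannot be deleted, even for a single smooth front.

\begin{theorem}\label{thm3}
Let $n=3$ and $\kappa>1$. There is $L>0$ with the following property. If $\Omega=\{R<|y|<R+\pi\}$ with $R$ large, and $u^-$ is close enough to $\bar q$, then there is an entropy solution with $|V|\equiv\kappa u^+$ and a single shock-front, which is not flat. The solution is $C^2$ up to the boundary on each side of the front and is subsonic behind it.
\end{theorem}

Finally, we consider the full Euler system, with $\gamma>1$, $n=3$ and $L<\infty$:
\begin{equation}\label{euler}
\nabla\cdot(\rho u)=0,\qquad \nabla\cdot(\rho u\otimes u)+\nabla p=0,\qquad \nabla\cdot(\rho uB)=0 .
\end{equation}
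Here $B=\frac12|u|^2+\frac{c^2}{\gamma-1}$ and $c^2=\gamma p/\rho$. We use the three-dimensional version of the class in \cite{FLY}. A \emph{transonic shock solution} of \eqref{euler} equals a constant supersonic state $(\rho^-,u^-e_1,p^-)$ for $x_1<f(y)$, where $f\in C^1(\overline\Omega)$ and $-1<f<L$. In the closure of $D^+=D\cap\{x_1>f(y)\}$ it is $C^1$ and subsonic, with $\rho,p,u_1>0$. It satisfies the slip condition and the Rankine--Hugoniot conditions, and the pressure increases across the front. Let $(\hat\rho,\hat ue_1,\hat p)$ be the state behind the normal shock.

\begin{theorem}\label{thm4}
Suppose that a transonic shock solution of \eqref{euler} satisfies one of the following:
\begin{itemize}
\item[(i)] $u$ is parallel to $e_1$ at the exit;
\item[(ii)] $\Omega$ is a disc, the solution is axisymmetric, and $p$ is constant at the exit.
\end{itemize}
Then $f$ is constant, and $(\rho,u,p)=(\hat\rho,\hat ue_1,\hat p)$ in $D^+$.
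\end{theorem}

To our knowledge, the earlier uniqueness results for three-dimensional Euler shocks in ducts are all perturbative.

\begin{remark}
Two questions are not settled here. We do not know whether Theorem \ref{thm4}(ii) holds without symmetry. We also do not know whether Theorems \ref{thm1} and \ref{thm2} hold under weaker entropy conditions, such as $\Delta\fei\le K$ alone, or compressiveness of the jumps of a $BV$ velocity alone.
\end{remark}

From \cite{CYu} we take the idea of comparing $\fei$ with the normal shock through the most upstream point of the disturbance. The new point is that, by the entropy condition, the velocity is continuous and subsonic wherever $\fei$ is touched from below by a subsonic uniform flow. A minimum principle therefore holds although the type of the equation is unknown elsewhere. We combine it with an entropy inequality of the kind introduced in \cite{OHW} and with the relative entropy method of Dafermos and DiPerna \cite{Da}. The use of the pressure and the slope of the velocity as unknowns in Theorem \ref{thm4}(ii) follows \cite{FLY}, but we replace their maximum principle by a degree argument.

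Sections 2--5 contain the proofs of Theorems \ref{thm1}--\ref{thm4}, in this order.

\section{Proof of Theorem \ref{thm1}}

The proof has seven steps. Only Steps 3 and 7 use that $L<\infty$. We write $u^\perp$ for the part of a vector $u$ orthogonal to $e_1$.

\medskip
\emph{Step 1. Limiting velocities.} We call $P$ a \emph{limiting velocity} at $x^0\in\overline D$ if, for every $\varepsilon>0$, the set
$$
\{x\in D:|x-x^0|+|\nabla\fei(x)-P|<\varepsilon\}
$$
has positive measure. Since $\nabla\fei$ is bounded, its distance to the set of limiting velocities at $x^0$ tends to zero, essentially uniformly, as $x\to x^0$. Adding \eqref{sc} for the pairs $(x,z)$ and $(z,x)$ gives, for $x,z$ outside a null set near a regular point,
\begin{equation}\label{mono}
(\nabla\fei(z)-\nabla\fei(x))\cdot(z-x)\le2|z-x|\,\omega(|z-x|).
\end{equation}

\begin{lemma}\label{lem1}
Let $P$ be a limiting velocity at a regular point $x^0=(x_1^0,y^0)$.
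\begin{itemize}
\item[(i)] $\fei(z)\le\fei(x^0)+P\cdot(z-x^0)+o(|z-x^0|)$ as $z\to x^0$ in $\overline D$.
\item[(ii)] If $y^0\in\p\Omega$ and $\mathbf n$ is the outer unit normal of the wall at $x^0$, then $P\cdot\mathbf n\ge0$.
\item[(iii)] If $\fei(x_1^0,\cdot)$ has a local minimum over $\overline\Omega$ at $y^0$, then $P^\perp=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose points $x^k\to x^0$ in $D$ at which \eqref{sc} holds and $\nabla\fei(x^k)\to P$. Passing to the limit in \eqref{sc} gives (i).

For (ii), suppose that $P\cdot\mathbf n<0$. Let $d$ be a $C^1$ defining function of the wall near $x^0$, positive in $D$, with $\nabla d(x^0)=-\mathbf n$. The ray from $x^k$ in the direction $\mathbf n$ first meets the wall at a point $z^k$, where $z^k\to x^0$ and $z^k_1<L$. For $z$ near $z^k$, the direction of $z-x^k$ is as close to $\mathbf n$ as we wish. Fix $k$ large. By \eqref{mono}, there is a small ball $N_k$ about $z^k$ such that $\nabla\fei\cdot\mathbf n\le\frac12P\cdot\mathbf n$ a.e. in $N_k\cap D$. Hence $F(\nabla\fei)\cdot\nabla d$ has a positive lower bound there.

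Take $0\le\theta\in C_c^\infty(N_k)$ with $\theta(z^k)>0$, and use $\zeta=\theta(1-d/\varepsilon)_+$ in \eqref{weak}. This gives
$$
\frac1\varepsilon\int_{\{0<d<\varepsilon\}}\theta\,F(\nabla\fei)\cdot\nabla d\,dx=O(\varepsilon).
$$
The left side stays above a positive constant as $\varepsilon\to0$, which is a contradiction.

For (iii), part (i) gives $P^\perp\cdot\xi\ge0$ for each direction $\xi$ that points into $\Omega$ from $y^0$. So $P^\perp=0$ if $y^0\in\Omega$. If $y^0\in\p\Omega$, then $P^\perp=-\lambda\mathbf n$ with $\lambda\ge0$, and (ii) forces $\lambda=0$.
\end{proof}

\emph{Step 2. A minimum principle.} If $0<a<c_*$ and $\fei-ax_1$ has a local minimum over $\overline D$ at $x^0$, then the lower limit in Definition \ref{ent}(a) is at least $-a$. Hence \emph{every such point is regular}.

\begin{lemma}\label{lem2}
Let $0<a<c_*$ and $t<s\le L$, with $s$ finite. Suppose that the minimum of $\fei-ax_1$ over $[t,s]\times\overline\Omega$ is attained at a point with $t<x_1<s$. Then $\fei-ax_1$ is constant on this set, and $a=u^+$.
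\end{lemma}

\begin{proof}
Let $x^0$ be such a point. By Lemma \ref{lem1}(iii), every limiting velocity at $x^0$ is parallel to $e_1$. By Lemma \ref{lem1}(i) with $z=x^0\pm he_1$, it equals $ae_1$. So $\nabla\fei$ is uniformly close to the subsonic vector $ae_1$ near $x^0$.

Put $w=\fei-ax_1-\min(\fei-ax_1)\ge0$. Then
$$
F(\nabla\fei)-F(ae_1)=\mathsf A\nabla w,\qquad \mathsf A=\int_0^1DF(ae_1+\tau\nabla w)\,d\tau .
$$
By \eqref{basic}, $\mathsf A$ is bounded and uniformly positive definite near $x^0$. The constant field $F(ae_1)$ is tangent to the wall, so \eqref{weak} gives $\int_D\mathsf A\nabla w\cdot\nabla\zeta\,dx=0$.

If $x^0$ is on the wall, flatten the wall by a $C^1$ map and reflect $w$ evenly. In either case we have a nonnegative weak solution of a uniformly elliptic equation in divergence form which vanishes at an interior point. By the Harnack inequality \cite[Theorem 8.20]{GT}, $w=0$ near $x^0$. The zero set of $w$ is therefore open and closed in $(t,s)\times\overline\Omega$, and $w\equiv0$. Now \eqref{mass} gives $g(a)=m$, so $a=u^+$.
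\end{proof}

\emph{Step 3. Comparison with a normal shock.} Define
$$
t=\sup\{s\in[-1,L):\fei=u^-x_1\text{ for }x_1\le s\}.
$$
If $t=L$, then $\fei=\fei_L$. So assume that $t<L$, and put
$$
w_a=\fei-u^-t-a(x_1-t).
$$
This function vanishes on $\{x_1=t\}$. Under the hypothesis of (i), we claim that
\begin{equation}\label{lower}
w_{u^+}\ge0\qquad\text{for }t\le x_1<L.
\end{equation}

Let $0<a<u^+$, and suppose that $w_a$ has a negative minimum over $[t,L]\times\overline\Omega$. By Lemma \ref{lem2}, it is attained at a point $x^0$ with $x_1^0=L$. This point is regular by Step 2.

By the definition of $V$, for each $\varepsilon>0$ the inequalities $|x-x^0|<\varepsilon$ and $|\nabla\fei(x)-V(y)|<\varepsilon$ hold together on a set of positive measure. The essential range of $V$ is compact, so it contains a limiting velocity $P$ at $x^0$. By Lemma \ref{lem1}(iii), $P=P_1e_1$. By minimality and Lemma \ref{lem1}(i),
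$$
-ah\le\fei(x^0-he_1)-\fei(x^0)\le-P_1h+o(h)\qquad\text{as }h\downarrow0.
$$
So $P_1\le a<u^+$, contrary to the hypothesis. Hence $w_a\ge0$, and \eqref{lower} follows as $a\uparrow u^+$.

\medskip
\emph{Step 4. A dichotomy.} Suppose that $w_{u^+}$ vanishes at a point with $t<x_1<L$. Then \eqref{lower} and Lemma \ref{lem2} give $\fei=\fei_t$, as desired.

Otherwise, fix $s\in(t,L)$. Since $w_{u^+}>0$ on $\{s\}\times\overline\Omega$, there is $a\in(u^+,c_*)$ with $w_a\ge0$ on that section. By Lemma \ref{lem2},
\begin{equation}\label{hopf}
\fei\ge u^-t+a(x_1-t)\qquad\text{for }t\le x_1\le s.
\end{equation}
In the next two steps we show that this is impossible.

\medskip
\emph{Step 5. The velocity is continuous at $x_1=t$.} Let $x^0=(t,y^0)$ with $y^0\in\overline\Omega$. Condition (b) of Definition \ref{ent} fails at $x^0$, so $x^0$ is regular. Let $P$ be a limiting velocity at $x^0$. Since $\fei(t,\cdot)$ is constant, $P=P_1e_1$. Lemma \ref{lem1}(i) with $z=x^0\pm he_1$, together with \eqref{hopf}, gives $a\le P_1\le u^-$.

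We have $g>m$ on $(u^+,u^-)$ and $g'(u^-)<0$. So there is $k>0$ such that $g(b)-m\ge k(u^--b)$ for $b\in[a,u^-]$. Let
$$
Q_r=\{x\in D:t<x_1<t+r,\ |y-y^0|<r\}.
$$
All limiting velocities at $x^0$ lie on the segment $[a,u^-]e_1$. Hence, as $r\to0$,
\begin{equation}\label{near}
F(\nabla\fei)^\perp=o(1),\qquad F_1(\nabla\fei)-m\ge k(u^--\p_1\fei)-o(1)\qquad\text{in }L^\infty(Q_r).
\end{equation}

Put $\theta_r(y)=(1-|y-y^0|/r)_+$ and $\zeta=\theta_r(y)(1-|x_1-t|/r)_+$. The field $F(\nabla\fei)-me_1$ vanishes for $x_1<t$, and its integral against $\nabla\zeta$ is zero. By the first relation in \eqref{near}, this gives $\int_{Q_r}\theta_r(F_1-m)\,dx=o(r^n)$. By the second,
$$
\int_{Q_r}\theta_r\,(u^--\p_1\fei)\,dx\le o(r^n).
$$
Integrate in $x_1$, and use $\fei(t,y)=\fei(x^0)$ and Lemma \ref{lem1}(i). The left side equals
$$
\int_\Omega\theta_r\big(u^-r-\fei(t+r,y)+\fei(x^0)\big)\,dy\ge\big((u^--P_1)r-o(r)\big)\int_\Omega\theta_r\,dy .
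$$
The last integral is comparable to $r^{n-1}$, so $P_1=u^-$.

Thus $u^-e_1$ is the only limiting velocity at each point of $\{t\}\times\overline\Omega$. By compactness, for small $\delta>0$ all points in the closure of $S_\delta=(t-\delta,t+\delta)\times\Omega$ are regular, $u=\nabla\fei\in BV(S_\delta)$, and
\begin{equation}\label{small}
\|u-u^-e_1\|_{L^\infty(S_\delta)}\to0\qquad\text{as }\delta\to0.
\end{equation}

\emph{Step 6. The uniform stream continues past $x_1=t$.} Let $E(u)=pe_1+u_1F(u)$ be the flux of axial momentum. We claim that, for small $\delta$,
\begin{equation}\label{entineq}
\nabla\cdot E(u)\ge0\qquad\text{in }S_\delta.
\end{equation}
We use the chain rule in $BV$ \cite[Theorem 3.96]{AFP}. The diffuse (absolutely continuous and Cantor) part of $\nabla\cdot E(u)$ obeys the classical rule. It is therefore the diffuse part of
$$
-F\cdot\p_1u+F\cdot\nabla u_1+u_1\nabla\cdot F .
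$$
This vanishes, because $Du$ is symmetric and $\nabla\cdot F=0$.

Now consider the jump part. At almost every jump point, with unit normal $\nu$, the two traces are $\tau+v_0\nu$ and $\tau+v_1\nu$ with a common $\tau\perp\nu$, since $Du$ is symmetric. We take the second trace on the side into which $\nu$ points. By \eqref{mono}, $v_1<v_0$. Put $h(v)=\rho(|\tau|^2+v^2)v$. The Rankine--Hugoniot condition says that $h(v_0)=h(v_1)=:j$. As $v_0\ne v_1$, we have $j\ne0$, and we orient $\nu$ so that $j>0$. Then $0<v_1<v_0$.

We have $h'=\rho(1-v^2/c^2)$, and $v/c$ increases with $v>0$. Hence $h>j$ on $(v_1,v_0)$, and $v_0$ exceeds the sound speed on its side. By \eqref{small}, on that side $u_1>0$ and $|u^\perp|<c$. So $u_1\nu_1\ge v_0-|u^\perp|>0$, which gives $\nu_1>0$. Since $dp/dv=-h$, the jump of $E\cdot\nu$ is
$$
\nu_1\big([p]+j(v_1-v_0)\big)=\nu_1\int_{v_1}^{v_0}(h-j)\,dv>0.
$$
This proves \eqref{entineq}.

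By \eqref{weak}, the $BV$ trace of $F(u)\cdot\mathbf n$ on the wall is zero. So the trace of $E(u)\cdot\mathbf n=u_1F(u)\cdot\mathbf n$ is zero as well. By \eqref{entineq} and the Gauss--Green formula, $\int_\Omega(p+\rho u_1^2)\,dy$ is an essentially nondecreasing function of $x_1\in(t-\delta,t+\delta)$. Let $p^-,\rho^-$ and $M>1$ be the pressure, density and Mach number of the incoming stream. Using \eqref{mass}, we obtain
$$
\int_\Omega\big(p-p^-+\rho u_1(u_1-u^-)\big)\,dy\ge0\qquad\text{for a.e. }x_1\in(t,t+\delta).
$$
By \eqref{basic} and Taylor's formula, the integrand equals
$$
-\frac{\rho^-}2\Big((M^2-1)(u_1-u^-)^2+|u^\perp|^2\Big)+O(|u-u^-e_1|^3).
$$
In view of \eqref{small}, $u=u^-e_1$ in $S_\delta$ when $\delta$ is small. This contradicts the definition of $t$, and (i) is proved.

\medskip
\emph{Step 7. Uniform exit pressure.} If $|V|=c_1$, then \eqref{mass} gives
$$
m|\Omega|=\rho(c_1^2)\int_\Omega V_1\,dy\le g(c_1)|\Omega|.
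$$
Hence $u^+\le c_1\le u^-$. If $c_1=u^+$, equality holds and $V=u^+e_1$ a.e. In general, the only multiples of $e_1$ that can lie in the essential range of $V$ are $\pm c_1e_1$. So (i) applies in both cases listed in (ii). \qed

\section{Proof of Theorem \ref{thm2}}

Define $t$ and $w_a$ as before, and assume that $t<\infty$. By Steps 4--6 of Section 2, it is enough to prove \eqref{lower}.

\medskip
\emph{Step 1. A pointwise inequality.} Put $\lambda=u^++m/g'(u^+)$. The function $g'/g=1/q-q/c^2$ is decreasing. So $g(q)(\lambda-q)$ is log-concave where it is positive, and our choice of $\lambda$ makes $u^+$ a critical point. Hence $g(q)(\lambda-q)\le m(\lambda-u^+)$ for all $q\in[0,\bar q)$. Since $\rho u_1\le g(|u|)$, every state, subsonic or not, satisfies
\begin{equation}\label{pw}
\rho|u|^2\ge mu^++\lambda(\rho u_1-m).
\end{equation}

\emph{Step 2. Growth of the potential.} In \eqref{weak}, take $\zeta=\eta(x_1)(\fei-u^-t)$, where $\eta$ approximates the indicator function of $(t,s)$. With \eqref{mass} and \eqref{pw}, we get for a.e. $s>t$
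$$
mu^+|\Omega|(s-t)\le\int_t^s\!\!\int_\Omega\rho|u|^2\,dy\,dx_1=\int_\Omega\rho u_1(\fei-u^-t)(s,y)\,dy.
$$
Both $|\rho u_1|$ and the oscillation of $\fei(s,\cdot)$ are bounded independently of $s$. By \eqref{mass}, the right side is at most $m|\Omega|\big(\min_{\overline\Omega}\fei(s,\cdot)-u^-t\big)+C$. Therefore $w_{u^+}\ge-C'$ for $x_1\ge t$.

\medskip
\emph{Step 3. Conclusion.} If $0<a<u^+$, then $w_a>0$ on $\{x_1=s\}$ for all large $s$. Lemma \ref{lem2} gives $w_a\ge0$ for $x_1\ge t$. Letting $a\uparrow u^+$, we obtain \eqref{lower}. \qed

\section{Proof of Theorem \ref{thm3}}

We perturb an incompressible flow given by a conformal map.

\medskip
\emph{Step 1. Scaling.} Put $\varepsilon=u^+$, $\delta=u^+/u^-$ and $\sigma=1/R$. These tend to $0$ as $u^-\to\bar q$ and $R\to\infty$. Let $\eta=|y|-R\in[0,\pi]$. We seek $\fei=u^-x_1$ for $x_1<f(\eta)$ and $\fei=\varepsilon\phi(x_1,\eta)$ for $x_1>f(\eta)$. Write $\nabla=(\p_1,\p_\eta)$ and $\varrho=\rho(\varepsilon^2|\nabla\phi|^2)/\rho(\varepsilon^2)$. The problem becomes
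\begin{equation}\label{sp}
\begin{cases}
\nabla\cdot(\varrho\nabla\phi)+\dfrac{\sigma\varrho\,\p_\eta\phi}{1+\sigma\eta}=0&\text{for }f<x_1<L,\\[1ex]
(\varrho\nabla\phi-e_1)\cdot(e_1-\delta\nabla\phi)=0&\text{on }x_1=f,\\
|\nabla\phi|^2-\kappa^2=0&\text{on }x_1=L,
\end{cases}
\end{equation}
with $f=\delta\phi$ on the front and $\p_\eta\phi=0$ for $\eta=0,\pi$.

Fix $\alpha\in(0,1)$. Let $X$ be the space of functions $\Phi(s,\eta)$ in $C^{2,\alpha}([0,L]\times\R)$ that are even and $2\pi$-periodic in $\eta$. For $\Phi\in X$ and small $\delta$, set
$$
f=\delta\Phi(0,\cdot),\qquad \phi\big(s+(1-s/L)f(\eta),\eta\big)=\Phi(s,\eta).
$$
The left sides of \eqref{sp} are pulled back to $[0,L]\times[0,\pi]$ and extended evenly and periodically. They define a $C^1$ map $\mathcal N(\Phi,\varepsilon,\delta,\sigma)$ into the even periodic functions in $C^\alpha\times C^{1,\alpha}\times C^{1,\alpha}$. We have
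$$
\mathcal N(\Phi,0,0,0)=\big(\Delta\Phi,\ \p_s\Phi|_{s=0}-1,\ |\nabla\Phi|^2|_{s=L}-\kappa^2\big).
$$

\emph{Step 2. The limit problem.} Choose $b>0$ with $1+b^2<\kappa^2$, and remove the segment $[1-ib,1+ib]$ from the disc of radius $\kappa$ about $0$. The resulting domain is the image of an annulus $\{1<|\zeta|<e^L\}$ under a conformal map $\Theta$ that takes the inner circle to the segment. This defines $L$.

The map is unique up to a rotation of $\zeta$, so we may assume that $\Theta(\bar\zeta)=\overline{\Theta(\zeta)}$. We have $\operatorname{Re}\Theta=1$ on the inner circle and $|\Theta|=\kappa$ on the outer one. By reflection, $\Theta$ is holomorphic on the closed annulus. The formula
$$
\p_s\Phi_0-i\p_\eta\Phi_0=\Theta(e^{s+i\eta})
$$
defines a harmonic function $\Phi_0$. It is even and periodic, because $\p_\eta\Phi_0$ is odd and periodic. Thus $\Phi_0\in X$ and $\mathcal N(\Phi_0,0,0,0)=0$. Note that $\Phi_0(0,\cdot)$ is not constant.

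\medskip
\emph{Step 3. The linearized operator is onto.} The derivative in $\Phi$ is
$$
\xi\mapsto\big(\Delta\xi,\ \p_s\xi|_{s=0},\ 2\nabla\Phi_0\cdot\nabla\xi|_{s=L}\big).
$$
After solving a Dirichlet problem, we may assume that the first datum is zero. Put $\p_s\xi-i\p_\eta\xi=G(e^{s+i\eta})$. We must find a holomorphic $G$ on the annulus with $\operatorname{Re}(\bar\Lambda G)$ prescribed on the boundary, where $\Lambda=1$ on the inner circle and $\Lambda=\Theta$ on the outer circle.

We use the following classical fact \cite[Chapter IV]{Ve}. In a smooth domain with $k+1$ boundary curves, this Riemann--Hilbert problem has a $C^{1,\alpha}$ solution for all $C^{1,\alpha}$ data if the total winding number of the smooth nonvanishing function $\Lambda$ exceeds $k-1$. Here $k=1$ and the winding number is $1$, so a solution exists. As the data are even, we may replace $G$ by $\frac12\big(G(\zeta)+\overline{G(\bar\zeta)}\big)$. This gives $\xi\in X$.

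\medskip
\emph{Step 4. Conclusion.} By the implicit function theorem for maps with surjective derivative, $\mathcal N=0$ has a solution near $\Phi_0$ for all small $\varepsilon,\delta,\sigma$. Its front $f=\delta\Phi(0,\cdot)$ is not flat. Behind the front the speed is $O(\varepsilon)$, so the flow is subsonic and the shock is compressive. Hence \eqref{oleinik} holds. In agreement with Theorem \ref{thm1}, the exit velocity is $\kappa u^+e_1$ on one wall and $-\kappa u^+e_1$ on the other. \qed

\section{Proof of Theorem \ref{thm4}}

The velocity is tangent to the wall, enters $D^+$ through the front, and has $u_1>0$. So each point of $\overline{D^+}$ lies on exactly one streamline running from the front to the exit. The quantities $B$ and $A=p/\rho^\gamma$ are constant on streamlines.

We use the following standard properties of shocks \cite{CF}. The tangential velocity and $B$ are continuous across the front. The value of $A$ behind the front is a strictly increasing function of the normal Mach number ahead of it. Hence $B$ is constant in $D^+$, and $A\le\hat A:=\hat p/\hat\rho^\gamma$. On the front,
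\begin{equation}\label{front}
A=\hat A\iff\nabla f=0\iff u^\perp=0,
\end{equation}
and at such points the state is $(\hat\rho,\hat ue_1,\hat p)$.

\subsection*{Case (i)}
\emph{Step 1. The front is flat.} Let $\tilde p(q),\tilde\rho(q)$ be the pressure and density at speed $q$ for the given $B$ and for $A=\hat A$. The speed determines $p/\rho$, so
$$
(p,\rho)=\sigma\,(\tilde p(|u|),\tilde\rho(|u|)),\qquad \sigma=(\hat A/A)^{1/(\gamma-1)}\ge1 .
$$
Put $H(q)=\tilde p+\tilde\rho q(q-\hat u)$. Since $\tilde p'=-\tilde\rho q$, we have $H'=(q-\hat u)(\tilde\rho q)'$. Thus, for subsonic $q$, $H(q)\ge\hat p$, with equality only at $q=\hat u$.

The total fluxes of mass and of axial momentum through the exit equal those of the incoming stream. They therefore equal those of the state $(\hat\rho,\hat ue_1,\hat p)$. Since $u=|u|e_1$ at the exit,
$$
\hat p\,|\Omega|=\int_{\{x_1=L\}}\big(p+\rho u_1(u_1-\hat u)\big)\,dy=\int_{\{x_1=L\}}\sigma H(|u|)\,dy.
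$$
It follows that $\sigma=1$ and $u=\hat ue_1$ at the exit. So $A\equiv\hat A$ in $D^+$, and $f$ is a constant $t$ by \eqref{front}.

\medskip
\emph{Step 2. The flow behind it is uniform.} As $A$ and $B$ are constant, the momentum equation reads $u\cdot\nabla u=\frac12\nabla|u|^2$. Let $Y(\tau,y)$ be the streamline with $Y(0,y)=(t,y)$. Then
$$
\p_\tau\big(u(Y)\cdot\p_{y_j}Y\big)=\p_{y_j}|u(Y)|^2,
$$
and $u(Y)\cdot\p_{y_j}Y=0$ at $\tau=0$. Hence $u=\nabla\phi$, where $\phi(Y(\tau,y))=\int_0^\tau|u(Y)|^2d\tau'$.

The field $\tilde\rho(|u|)u-\hat\rho\hat ue_1$ is divergence free, and its normal component vanishes on $\p D^+$. Testing with $\phi-\hat ux_1$ gives
$$
\int_{D^+}\big(\tilde\rho(|u|)u-\hat\rho\hat ue_1\big)\cdot(u-\hat ue_1)\,dx=0 .
$$
The map $u\mapsto\tilde\rho(|u|)u$ is strictly monotone on the ball of subsonic velocities, as in \eqref{basic}. Therefore $u\equiv\hat ue_1$.

\subsection*{Case (ii)}
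Let $\Omega=\{r=|y|<1\}$, and let $p_e$ be the exit pressure. The quantity $ru_\theta$ is constant on streamlines and vanishes on the front, so there is no swirl. We work in the meridian domain $\{f(r)\le x_1\le L,\ 0\le r\le1\}$, with $\nabla=(\p_1,\p_r)$ and $u=(u_1,u_r)$. Put $W=u_r/u_1$.

\medskip
\emph{Step 1. An elliptic system.} The momentum equations, the mass equation and $u\cdot\nabla p=c^2u\cdot\nabla\rho$ give
\begin{equation}\label{pW}
\begin{aligned}
\rho u_1^2(\p_1W+W\p_rW)&=W\p_1p-\p_rp,\\
\rho u_1^2\Big(\p_rW+\frac Wr\Big)&=\p_1p-\frac{u_1^2}{c^2}(\p_1p+W\p_rp).
\end{aligned}
\end{equation}
Hence the Jacobian $J=\p_1p\,\p_rW-\p_rp\,\p_1W$ satisfies
\begin{equation}\label{jac}
\rho u_1^2J=|\nabla p|^2-\frac{(u\cdot\nabla p)^2}{c^2}-\frac{\rho u_1W}{r}\,u\cdot\nabla p .
\end{equation}
For a constant $p_*$, put $w=p-p_*+iW$ and $z=x_1+ir$. Since the flow is subsonic, \eqref{pW} and \eqref{jac} give $|\nabla w|^2\le C(J+|w|^2)$ on each set $\{r\ge r_0>0\}$. As $J=|w_z|^2-|w_{\bar z}|^2$, it follows that on such a set
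\begin{equation}\label{bel}
|w_{\bar z}|\le k|w_z|+C'|w|\qquad\text{for some }k<1.
\end{equation}

By the Bers--Nirenberg representation theorem \cite{BN}, a $W^{1,2}$ function satisfying \eqref{bel} is locally of the form $e^{\psi}\,G\circ\chi$. Here $\psi$ is continuous, $G$ is holomorphic, and $\chi$ is an orientation-preserving homeomorphism. So either $w\equiv0$, or its interior zeros are isolated and have positive index.

\medskip
\emph{Step 2. The pressure on the wall is $\hat p$.} Let $p_*\notin\{\hat p,p_e\}$ be a regular value of both $C^1$ functions $p(\cdot,0)$ and $p(\cdot,1)$. By Sard's theorem, almost every number has this property.

On the axis and on the wall we have $W=0$, and so $\p_rp=0$ by \eqref{pW}. Extend $p$ evenly and $W$ oddly to $2$-periodic functions of $r$. Then $w$ is a $C^1$ map on the topological annulus
$$
\mathcal A=\{(x_1,r):r\in\R/2\mathbb Z,\ f(r)\le x_1\le L\}.
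$$
The reflections preserve the index of a zero. At a zero on the wall or on the axis, \eqref{pW} gives
$$
\ell\rho u_1^2J=(1-u_1^2/c^2)(\p_1p)^2>0,
$$
where $\ell=1$ on the wall and $\ell=2$ on the axis. Also $w\not\equiv0$, because $p=\hat p$ where the front meets the wall, by \eqref{front}. Hence every zero of $w$ in the interior of $\mathcal A$ is isolated and has positive index.

On the exit, $\operatorname{Re}w=p_e-p_*$ is a nonzero constant. On the front, by \eqref{front}, the only real value taken by $w$ is $\hat p-p_*\ne0$. So on each boundary circle of $\mathcal A$, the map $w$ omits a closed ray issuing from the origin, and its winding number is zero. The indices of the zeros therefore sum to zero, and so $w$ has no zeros.

In particular, $p\ne p_*$ on the wall. The range of $p$ on the wall is thus an interval of measure zero, and so $p\equiv\hat p$ there.

\medskip
\emph{Step 3. Conclusion.} Now take $p_*=\hat p$. Then $w$ vanishes on the wall. Its extension by zero to $r>1$ is locally Lipschitz and satisfies \eqref{bel} a.e. By Step 1, $w\equiv0$. Thus $u^\perp\equiv0$ and $p\equiv\hat p$. By \eqref{front}, $f$ is constant and $A\equiv\hat A$. Since $B$ is constant, the state in $D^+$ is $(\hat\rho,\hat ue_1,\hat p)$. \qed

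\end{document}
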